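\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\h}{\hbar}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Pgr}{\mathsf{Perf}^{\mathrm{gr}}}
\newcommand{\Good}[1]{#1\text{-}\mathsf{good}}
\newcommand{\Coh}[1]{#1\text{-}\mathsf{coh}}
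\newcommand{\Qcoh}{\mathsf{Qcoh}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}

\title[Windows and Categorical Cell Decomposition]{Windows and Categorical Cell Decomposition of Quantized Poisson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellamy, Dodd, McGerty and Nevins filtered the category of modules over a quantized elliptic symplectic variety by its Bia\l ynicki-Birula cells. We extend this filtration to every equivariant quantization of a smooth quasi-projective $\Gm$-variety and every closed attracting subset. On lattices we refine it to a semiorthogonal decomposition whose factors are categories of coherent sheaves on the fixed components. We also extend Kashiwara's equivalence to Poisson varieties. For an elliptic symplectic variety $X$ with arbitrary fixed locus, we deduce that the dg category of perfect complexes is smooth and Calabi--Yau, that it has the $K$-theory of $X$, and that its Hochschild homology and cohomology are the cohomology of $X$. The cell filtration splits on $K$-theory and on Hochschild homology, but not on all localizing invariants.
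\end{abstract}

\maketitle

\section{Introduction}

Many categories in geometric representation theory consist of $\Gm$-equivariant modules over a deformation quantization. Bellamy, Dodd, McGerty and Nevins \cite{BDMN} showed that such a category reflects the Bia\l ynicki-Birula stratification of the underlying variety, provided that the variety is symplectic and every orbit has a limit. The category is then filtered by supports, and each subquotient consists of the modules over a quantization of the symplectic reduction of one cell \cite[Theorems 1.5, 1.7 and 1.9]{BDMN}.

That theorem identifies the cells but does not describe how they are attached. Accordingly, $K$-theory and Hochschild homology are computed in \cite{BDMN} only when there are finitely many fixed points, where the connecting maps vanish by divisibility or parity. In this paper we show that the attachment is controlled by a category of coherent sheaves, a \emph{window}, which has exactly one lift to any quantization. The argument needs neither a symplectic form nor the existence of all limits.

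Section \ref{intro:windows} introduces the window and Section \ref{intro:cell} states the resulting decomposition. The cells are identified in Section \ref{intro:kashiwara}. Sections \ref{intro:kernels} and \ref{intro:invariants} give the consequences for integral kernels and for invariants.

\subsection{Attracting Sets and Windows}\label{intro:windows}
Let $X$ be a smooth quasi-projective variety over $\C$ with an arbitrary $\Gm$-action.

\begin{defn}
A closed subset $Z\subseteq X$ is \emph{attracting} if
\[
Z=\Big\{x\in X \ \Big|\ \lim_{t\to\infty}t\cdot x \text{ exists and lies in } Z\Big\}.
\]
The action is \emph{elliptic} if $X$ itself is attracting.
\end{defn}

An attracting set may be singular, and it need not be a union of cells. Let $Y_1,\dots,Y_r$ be the components of $X^{\Gm}$, and let $C_i$ be the cell of points with limit in $Y_i$. They can be numbered so that $Z_{\geq i}=Z\cap\bigcup_{j\geq i}C_j$ is closed, hence attracting, whenever $Z$ is attracting. Let $\eta_i\geq 0$ be the weight along $Y_i$ of the determinant of the normal bundle of $C_i$.

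Write $\Pgr_Z(X)$ for the dg category of equivariant perfect complexes supported on $Z$, and $\wt_i(F)$ for the set of weights of the derived restriction $F|_{Y_i}$. The \emph{window} of $Z$ is
\[
\cG_Z=\big\{F\in\Pgr_Z(X)\ \big|\ \wt_i(F)\subseteq[-\eta_i,0]\text{ for all } i\big\}.
\]

\subsection{Categorical Cell Decomposition}\label{intro:cell}
Let $\cA$ be any equivariant deformation quantization of $\cO_X$, with $\h$ of weight one, and put $\cW=\cA[\h^{-1}]$. The Poisson bracket may be degenerate. All modules are equivariant, and $\tw{k}$ denotes the shift of weights. As in \cite{BDMN}, $\Good{\cW}$ is the category of good modules and $\Qcoh(\cW)$ is its ind-category. Let $\cG_Z(\cA)$ consist of the perfect complexes of $\cA$-modules whose reduction modulo $\h$ lies in $\cG_Z$.

\begin{thm}[Theorems \ref{thm:classical}, \ref{thm:window}, \ref{thm:gluing} and \ref{thm:PBW}]\label{main:cell}
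Let $Z\subseteq X$ be attracting, with complement $U$.
\begin{enumerate}
\item Restriction induces an equivalence $\Good{\cW}/\Good{\cW}_Z\simeq\Good{\cW_U}$. The same holds for $\Qcoh(\cW)$ and for $\Perf(\cW)$.
\item Reduction modulo $\h$ is an equivalence $\cG_Z(\cA)\simeq\cG_Z$. There are semiorthogonal decompositions, compatible with the filtration of $Z$ by the $Z_{\geq i}$,
\begin{align*}
\Perf_Z(\cA)&=\big\langle\dots,\ \cG_Z(\cA)\tw{1},\ \cG_Z(\cA),\ \cG_Z(\cA)\tw{-1},\ \dots\big\rangle,\\
\cG_Z(\cA)&=\big\langle\Perf_{Z\cap Y_1}(Y_1),\ \dots,\ \Perf_{Z\cap Y_r}(Y_r)\big\rangle.
\end{align*}
\item There is a dg algebra $\sA$ with an exhaustive filtration $F_0\sA\subseteq F_1\sA\subseteq\cdots$ such that
\[
\Perf(\sA)\simeq\Perf_Z(\cW),\qquad \Perf(\gr\sA)\simeq\Perf_Z(X),\qquad \Perf(F_0\sA)\simeq\cG_Z.
\]
\end{enumerate}
\end{thm}

By (1), $\Qcoh(\cW)$ is filtered by the localizing subcategories $\Qcoh(\cW)_{Z_{\geq i}}$. The $i$th subquotient consists of the modules on $X\smallsetminus Z_{\geq i+1}$ supported on $Z\cap C_i$. In \cite{BDMN}, part (1) is proved for symplectic $X$ when $Z$ is the attracting set of a smooth connected subvariety of $X^{\Gm}$, and hence for unions of cells. Parts (2) and (3) have no counterpart there. They lift every cell to the whole category.

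\subsection{Kashiwara's Equivalence for Poisson Varieties}\label{intro:kashiwara}
Theorem \ref{main:cell}(3) describes each subquotient by a dg algebra. To obtain an ordinary sheaf of algebras, it is enough that the bracket be nondegenerate in the conormal directions at fixed points.

\begin{thm}[Theorem \ref{thm:kashiwara}]\label{main:kashiwara}
Let $Y'\subseteq Y_i$ be a smooth closed subvariety whose attracting set $Z$ is closed in $X$. Suppose that, at each $y\in Y'$, the Poisson tensor $T_y^*X\to T_yX$ is injective on the conormal space of $Z$. Then $Z$ has a coisotropic reduction $S$, which is an affine bundle over $Y'$. Moreover $\Good{\cW}_Z$ is equivalent to the category of coherent modules over a filtered quantization $\cD_S$ of $S$.
\end{thm}

The hypothesis is automatic for symplectic $X$, so Theorems \ref{main:cell} and \ref{main:kashiwara} contain the cell decomposition \cite[Theorem 1.5]{BDMN}. It also holds in the setting of Skryabin's equivalence \cite[\S6]{GG}, where $X=\mathfrak g^*$ carries the Kazhdan action of an even nilpotent element $\chi$ and $Y'=\{\chi\}$.

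\subsection{Kernels and Duality}\label{intro:kernels}
A dg category is \emph{smooth} if its diagonal bimodule $\Delta$ is perfect. A \emph{Calabi--Yau structure} of dimension $d$ is then a class in $HC^-_d$ whose image in $HH_d=\Hom(\Delta^![d],\Delta)$ is an isomorphism. Here $\Delta^!$ is the bimodule dual of $\Delta$.

\begin{thm}[Theorems \ref{thm:kernels} and \ref{thm:HH}]\label{main:kernels}
Let $X$ and $X'$ be elliptic, with quantizations $\cW$ and $\cW'$.
\begin{enumerate}
\item The external product $\Perf(\cW)\otimes\Perf(\cW')\to\Perf(\cW\boxtimes\cW')$ is a Morita equivalence, and $\Perf(\cW)$ is smooth over $\C$.
\item If $X$ is symplectic, $\Perf(\cW)$ is Calabi--Yau of dimension $\dim X$.
\end{enumerate}
\end{thm}

\subsection{Applications to Invariants}\label{intro:invariants}
We write $G_*$ for the $K$-theory of coherent sheaves.

\begin{corollary}[Section \ref{sec:K}]\label{main:K}
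For every quantization, every attracting set $Z$ and every $p\geq0$,
\[
K_p(\Good{\cW}_Z)\cong\bigoplus_i G_p(Z\cap Y_i)\cong G_p(Z).
\]
In particular $K_*(\Good{\cW})\cong K_*(X)$ if $X$ is elliptic.
\end{corollary}

\begin{corollary}[Theorem \ref{thm:HH}]\label{main:HH}
Let $X$ be elliptic and symplectic, of dimension $2n$. Then
\[
HH^*(\Perf(\cW))\cong H^*(X,\C)\ \text{ as algebras},\qquad HH_*(\Perf(\cW))\cong H^{2n-*}(X,\C),
\]
and $HC_*\cong HH_*\otimes\C[\epsilon]$ with $\epsilon$ of degree two. The Hochschild homology is the direct sum of that of the cells.
\end{corollary}

These results remove the hypothesis that $X^{\Gm}$ is finite from \cite[Corollaries 1.11--1.13]{BDMN}. The proof given there for Hochschild cohomology also requires a symplectic resolution on which derived localization holds, and we do not need this either. Thus the results apply to all quantizations of all conical symplectic resolutions, and of the Hilbert schemes of points on the cotangent bundle of a curve.

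It is natural to ask whether the cell filtration splits on \emph{every} localizing invariant, as it does on $K$-theory and Hochschild homology. This is false even for isolated fixed points.

\begin{prop}[Section \ref{sec:nonsplit}]\label{main:nonsplit}
There is an elliptic action on $T^*\mathbb P^1$ with two fixed points, and a localizing invariant $\mathsf L$, with the following property. If $\cW$ is given by differential operators with twist $\lambda\notin\Z$ and $C_2$ is the closed cell, then $\pi_0\mathsf L(\Perf_{C_2}(\cW))\to\pi_0\mathsf L(\Perf(\cW))$ is not injective.
\end{prop}

\subsection{Relation to Other Work}
Windows for coherent sheaves were developed by Segal \cite{Se}, Halpern-Leistner \cite{HL}, and Ballard, Favero and Katzarkov \cite{BFK}. The underlying weight estimate is due to Teleman \cite{Te}. Section \ref{sec:geometry} is a variant of their theory, with supports and with closed intervals. The point used here is that objects of the closed window have no extensions of negative weight, while all obstructions to quantization have negative weight. Our lifting procedure is a derived and relative form of the successive approximation of \cite{ADS}.

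The proof of Theorem \ref{main:kashiwara} adapts the Koszul complex argument of Gan and Ginzburg \cite{GG}. The computations of $K$-theory and periodic cyclic homology follow those of Quillen \cite{Q} and Block \cite{Bl} for filtered rings. The local comparison of Hochschild and de Rham complexes goes back to Brylinski \cite{Br} and Nest and Tsygan \cite{NT}; see also \cite{KS}. What is new in Corollary \ref{main:HH} is that these local complexes compute the invariants of the dg category. The sequel \cite{BDMN2} to \cite{BDMN} proves a recollement for holonomic modules and a Koszul duality. Our results are independent of it.

\subsection{Outline of the Paper}
Section \ref{sec:geometry} treats coherent sheaves. In Section \ref{sec:DQ} we lift the window and prove Theorem \ref{main:cell}. Section \ref{sec:QCR} proves Theorem \ref{main:kashiwara}, and Section \ref{sec:apps} contains the applications.

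\subsection{Conventions}\label{sec:conventions}
A function $g$ has weight $k$ if $g(t\cdot x)=t^{-k}g(x)$. Open sets are $\Gm$-stable. We regard equivariant sheaves as graded sheaves in the topology formed by these sets, by passing to $\Gm$-finite sections. We put $(M\tw{k})_j=M_{j-k}$. The symbol $\RHom(M,N)$ denotes the graded complex of morphisms of all weights, and the morphism complex in a dg category of graded objects is its weight zero part. Bounds on the weights of a complex refer to its cohomology. Functors are derived, and a subscript $Z$ on a category means support in $Z$. In a semiorthogonal decomposition there are no morphisms from right to left, and every object has finitely many nonzero components.

We define $\Perf(\cW)$ to be the dg category of complexes of sheaves of $\cW$-modules with bounded, good cohomology. Its morphisms are thus computed by hypercohomology, as they are in the proofs of \cite[\S5.1]{BDMN}. We identify it with $D^b(\Good{\cW})$ when $X$ is elliptic and projective over an affine variety (Proposition \ref{prop:Db}); we do not prove this identification in general. The statements about abelian categories and $K$-theory do not depend on it.

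\section{The Geometry of Attracting Sets}\label{sec:geometry}

\subsection{Weights Along a Cell}
By \cite{BB1}, each $C_i$ is smooth and locally closed, and the limit map $\rho_i:C_i\to Y_i$ is a Zariski locally trivial affine bundle. The algebra $\rho_{i*}\cO_{C_i}$ is non-negatively graded, with $\cO_{Y_i}$ in weight zero. The normal bundle $\NN_i$ of $C_i$ has positive weights along $Y_i$.

Choose a smooth projective equivariant compactification of $X$. Its cells can be ordered so that each final segment has closed union \cite{BB2}. We number the $Y_i$ accordingly, and keep this numbering on open subsets of $X$. If $Z$ is attracting, then $Z\cap C_i=\rho_i^{-1}(Z\cap Y_i)$ and each $Z_{\geq i}$ is closed.

In this subsection we fix one cell and drop the index $i$. Let $\iota:C\to X$ be the inclusion and $c$ the codimension. Removing $\ol C\smallsetminus C$ from $X$ makes $C$ closed, and we do so when computing near $C$.

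\begin{lemma}\label{lem:weights}\mbox{}
\begin{enumerate}
\item Let $F\in\Pgr(C)$ with $\wt(F)\subseteq[a,b]$. Then $\rho_*F$ has weights $\geq a$. Moreover $F$ has a finite filtration with factors $\rho^*(F|_Y)_k$, in which the factor with $k=a$ is a subobject and the factor with $k=b$ is a quotient.
\item Let $F\in\Pgr(X)$ with $\wt(F)\subseteq[a,\infty)$, and let $Y'\subseteq Y$ be closed. Then $\RG_{\rho^{-1}(Y')}(X,F)$ has weights $\geq a+\eta$.
\end{enumerate}
In particular, the weights of $\RG_Z(X,F)$ are bounded below if $Z$ is attracting.
\end{lemma}

\begin{proof}
(1) The weights of $\rho_*F$ are bounded below. By the graded Nakayama lemma, its part of lowest weight is the part of lowest weight of $F|_Y$. Adjunction gives a map $\rho^*(F|_Y)_a\to F$, whose cone has weights in $[a+1,b]$ along $Y$. Now use induction on $b-a$.

(2) Filter the local cohomology of $F$ along $C$ by order of pole. The factors are
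\[
\iota_*\big(F|_C\otimes\det\NN\otimes\operatorname{Sym}^j\NN\big)[-c],\qquad j\geq0.
\]
By (1), their direct images on $Y$ have weights $\geq a+\eta$. Taking cohomology with supports in $Y'$ preserves this bound. For the last assertion, filter $Z$ by the $Z_{\geq i}$.
\end{proof}

Let $Y'\subseteq Y$ be a closed subset such that $\rho^{-1}(Y')$ is closed in $X$. For $E\in\Perf_{Y'}(Y)$, placed in weight zero, put $\Psi(E)=\iota_*\rho^*E\in\Pgr(X)$. The restriction $\Psi(E)|_Y$ has a filtration with factors $E\otimes\wedge^j\NN^\vee|_Y[j]$. Hence $\wt(\Psi(E))\subseteq[-\eta,0]$, and the component of weight zero is $E$.

\begin{lemma}\label{lem:grade}\mbox{}
\begin{enumerate}
\item The functor $\Psi:\Perf_{Y'}(Y)\to\Pgr(X)$ is fully faithful. If $\wt(F)\subseteq(-\eta,\infty)$, then $\RHom(\Psi(E),F)_0=0$.
\item Let $F\in\Pgr(X)$ with $\Supp F\cap Y\subseteq Y'$. Finitely many cones and fibres with objects $\Psi(E)\tw{k}$ transform $F$ into an object $F^\circ$ with $\wt(F^\circ)\subseteq(-\eta,0]$. If $\wt(F)\subseteq[-\eta,0]$, a single triangle $\Psi(E)\to F\to F^\circ$ suffices.
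\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complex $\RHom(\Psi(E),\Psi(E'))$ has a filtration with factors
\[
\RG\big(C,\rho^*(E^\vee\otimes E')\otimes\wedge^j\NN\big)[-j].
\]
Only $j=0$ contributes to weight zero, and it gives $\RHom_Y(E,E')$. By duality,
\[
\RHom(\Psi(E),F)=\RG(C,\rho^*E^\vee\otimes F|_C\otimes\det\NN)[-c].
\]
Under the hypothesis on $F$, this has positive weights.

(2) Suppose $\wt(F)\subseteq[a,b]$. Lemma \ref{lem:weights}(1) gives a map $F\to\iota_*\rho^*(F|_Y)_b$ that is an isomorphism on components of weight $b$. Its fibre has weights in $[\min(a,b-\eta),b-1]$.

Next apply this construction to $F^\vee$ and dualize. Since $\det\NN$ is pulled back from $Y$, the dual of $\Psi(E)$ has the form $\Psi(E')\tw{\eta}$. We obtain a map $\Psi(E')\tw{a+\eta}\to F$ whose cone has weights in $[a+1,\max(b,a+\eta)]$.

Use the first operation until $b\leq0$, and then the second until $a>-\eta$. If $[a,b]=[-\eta,0]$, only one operation of the second kind is needed.
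\end{proof}

\subsection{The Classical Window}
We use the standard fact that $\Pgr(X)/\Pgr_Z(X)\simeq\Pgr(X\smallsetminus Z)$ for any closed stable $Z$. No idempotent completion is needed, because $X$ is smooth and coherent sheaves extend.

\begin{thm}\label{thm:classical}
Let $Z$ be attracting.
\begin{enumerate}
\item For $G,G'\in\cG_Z$, the complex $\RHom(G,G')$ has weights $\geq0$.
\item There is a semiorthogonal decomposition
\[
\cG_Z=\langle\Perf_{Z\cap Y_1}(Y_1),\dots,\Perf_{Z\cap Y_r}(Y_r)\rangle,
\]
in which the factors of index $\geq i$ generate $\cG_{Z_{\geq i}}$.
\item $\Pgr_Z(X)=\langle\dots,\cG_Z\tw{1},\cG_Z,\cG_Z\tw{-1},\dots\rangle$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\RHom(G,G')=\RG_Z(X,G^\vee\otimes G')$ and $\wt_i(G^\vee\otimes G')\subseteq[-\eta_i,\eta_i]$. So (1) follows from Lemma \ref{lem:weights}(2). It implies the semiorthogonality in (3).

We prove the rest by induction on the number of cells meeting $Z$. Let $C_s$ be the last of them. Put $Z'=Z\cap C_s$ and $V=X\smallsetminus Z'$, so that $Z\cap V$ is attracting in $V$. Let $\cG^\circ\subseteq\cG_Z$ be defined by $\wt_s(G)\subseteq(-\eta_s,0]$. Lemma \ref{lem:grade} gives
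\[
\cG_Z=\langle\cG^\circ,\ \Psi(\Perf_{Z\cap Y_s}(Y_s))\rangle.
\]
For $G,G'\in\cG^\circ$, the complex $\RG_{Z'}(X,G^\vee\otimes G')$ has positive weights. Hence restriction $\cG^\circ\to\cG_{Z\cap V}$ is fully faithful. To see that it is essentially surjective, extend an object arbitrarily to $X$, where it is supported on $Z$, and apply Lemma \ref{lem:grade}(2). This proves (2).

A coherent sheaf supported on $Z'$ is an iterated extension of sheaves on $C_s$. By Lemma \ref{lem:weights}(1), it is built from the objects $\Psi(E)\tw{k}$. So the triangulated subcategory generated by the $\cG_Z\tw{k}$ contains $\Pgr_{Z'}(X)$. By induction it maps onto the quotient $\Pgr_{Z\cap V}(V)$. It is therefore all of $\Pgr_Z(X)$.
\end{proof}

\section{Deformation-Quantization Modules}\label{sec:DQ}

\subsection{Reduction and Completeness}
A \emph{quantization} of $X$ is a sheaf $\cA$ of flat graded $\C[\h]$-algebras, $\h$-adically complete in each weight, with an isomorphism $\cA/\h\cA\cong\cO_X$. We fix $l\geq1$ with $[\cA,\cA]\subseteq\h^l\cA$. Then $\h^{-l}[-,-]$ induces a Poisson bracket of weight $-l$, and we call $X$ \emph{symplectic} if it is connected and this bracket is nondegenerate.

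We use the basic theory of coherent $\cA$-modules from \cite[\S\S3.1--3.3]{BDMN} and \cite[Chapter 1]{KS}, which holds for any bracket. They form a Noetherian abelian category $\Coh{\cA}$. On an affine open set $V$ they have no higher cohomology, and they correspond to the finitely generated graded modules over $\cA(V)$, a graded Noetherian ring of finite global dimension. So $\Perf(\cA)$ consists of the complexes with bounded coherent cohomology. The category $\Good{\cW}$ is the quotient of $\Coh{\cA}$ by the $\h$-torsion modules.

Write $\ol M=\cO_X\otimes_{\cA}M$ for the derived reduction. It is left adjoint to restriction of scalars, which we denote by $\kappa_*$. We have $\kappa_*\ol M=M/\h$, where $M/\h^m$ always means the cone of $\h^m:M\tw{m}\to M$. It follows that reduction commutes with homotopy limits and with direct images from open subsets. For a complex $F$ of $\cO_X$-modules, the counit lies in a natural triangle
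\begin{equation}\label{eq:counit}
F\tw{1}[1]\longrightarrow\ol{\kappa_*F}\longrightarrow F.
\end{equation}

A graded complex $M$ is \emph{complete} if $M\cong\operatorname{holim}M/\h^m$ in each weight. This property is preserved by cones, homotopy limits, direct images and cohomology with supports. Perfect complexes are complete. So for perfect $M$ and $N$, the complex $\RG_Z(X,\sHom(M,N))$ is complete, and its reduction is $\RG_Z(X,\sHom(\ol M,\ol N))$. A complete object with zero reduction is zero. In particular a perfect complex has the same support as its reduction.

\begin{lemma}\label{lem:NAK}\mbox{}
\begin{enumerate}
\item Let $H$ be a complete complex of graded $\C[\h]$-modules such that $H/\h$ has weights $\geq a$. Then $H$ has weights $\geq a$, and $H_a\cong(H/\h)_a$.
\item A complete complex $N$ of $\cA$-modules with perfect reduction is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
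Part (1) holds because $(H/\h^m)_k$ is an iterated extension of the $(H/\h)_{k-j}$ with $0\leq j<m$.

For (2), we may assume that $X$ is affine and that $\ol N$ is a complex of finite free modules in degrees $[p,q]$. Then each $\RG(X,N/\h^m)$ lies in degrees $\leq q$, and the transition maps are surjective on $H^q$. So $\RG(X,N)$ lies in degrees $\leq q$, and $H^q(X,N)\to H^q(X,\ol N)$ is surjective. The inclusion of the top term of $\ol N$ therefore lifts to a map from a free $\cA$-module, placed in degree $q$, to $N$. Its cone is complete and has a shorter reduction. After finitely many steps we reach zero.
\end{proof}

Cohomology on $X$ commutes with filtered colimits. Hence for $M,N\in\Perf(\cA)$,
\begin{equation}\label{eq:invert}
\RHom_{\cW}(M[\h^{-1}],N[\h^{-1}])=\RHom_{\cA}(M,N)[\h^{-1}].
\end{equation}
A good module supported on $Z$ has a lattice supported on $Z$. By \eqref{eq:invert} and induction on the number of cohomology sheaves, every object of $\Perf_Z(\cW)$ comes from $\Perf_Z(\cA)$. Thus $\Perf_Z(\cW)$ is the localization of $\Perf_Z(\cA)$ at the maps $\h:M\tw{1}\to M$. It has a bounded t-structure, so it is idempotent complete.

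\subsection{Lifting the Window}
A \emph{lift} of $F\in\Pgr(X)$ is an object $N\in\Perf(\cA)$ with $\ol N\cong F$.

\begin{prop}\label{prop:lift}
Let $T\subseteq X$ be closed and stable, with open complement $j:U\to X$. Let $F\in\Pgr(X)$, and suppose that $\RG_T(X,F^\vee\otimes F)$ has weights $\geq0$. Then every lift $M$ of $F|_U$ extends to a lift of $F$. In particular, taking $T=X$, the complex $F$ has a lift if $\RHom(F,F)$ has weights $\geq0$.
\end{prop}

\begin{proof}
Let $Q$ be the cone of $F\to j_*j^*F$. By hypothesis $\RHom(F,Q)$ has weights $\geq0$. We construct a tower of complete complexes $N_m$, together with triangles
\[
F\longrightarrow\ol{N_m}\longrightarrow Q\tw{m}.
\]
Start with $N_0=j_*M$. Given $N_m$, let $N_{m+1}$ be the fibre of the adjoint map $N_m\to\kappa_*Q\tw{m}$. The map $\ol{N_m}\to Q\tw{m}$ factors through $\ol{\kappa_*Q}\tw{m}$. So \eqref{eq:counit} and the octahedral axiom give a triangle
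\[
\ol{N_{m+1}}\xrightarrow{\ p\ }F\longrightarrow Q\tw{m+1}[1],
\]
such that the transition map $\ol{N_{m+1}}\to\ol{N_m}$ is $p$ followed by $F\to\ol{N_m}$. The second arrow of this triangle lies in $\Ext^1(F,Q)_{-m-1}=0$. Hence $p$ has a section, and the cone of this section is $Q\tw{m+1}$. This completes the inductive step.

Put $N=\operatorname{holim}N_m$. The maps just constructed identify the tower $(\ol{N_m})$ with the constant tower $F$ as a pro-object, so $\ol N\cong F$. Since $N$ is complete, it is perfect by Lemma \ref{lem:NAK}(2). Finally $N|_U\cong M$, because $Q|_U=0$.
\end{proof}

\begin{thm}\label{thm:window}
Let $Z$ be attracting. Then reduction is an equivalence $\cG_Z(\cA)\to\cG_Z$, and
\[
\Perf_Z(\cA)=\langle\dots,\cG_Z(\cA)\tw{1},\cG_Z(\cA),\cG_Z(\cA)\tw{-1},\dots\rangle.
\]
\end{thm}

\begin{proof}
Let $M,N\in\cG_Z(\cA)$. By Theorem \ref{thm:classical}(1) and Lemma \ref{lem:NAK}(1), $\RHom(M,N)$ has weights $\geq0$, and its weight zero part is $\RHom(\ol M,\ol N)_0$. This proves semiorthogonality and full faithfulness. Essential surjectivity is Proposition \ref{prop:lift}.

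Now let $M\in\Perf_Z(\cA)$. By Theorem \ref{thm:classical}(3), $\ol M$ lies in $\langle\cG_Z\tw{b},\dots,\cG_Z\tw{a}\rangle$ for some $a\leq b$. So there is a map $G\tw{a}\to\ol M$, with $G\in\cG_Z$, whose cone involves only the twists $a+1,\dots,b$. Let $\widetilde G$ be the lift of $G$. The complex $\RHom(G\tw{a},\ol M)$ has weights $\geq0$, so the map lifts to $\widetilde G\tw{a}\to M$ by Lemma \ref{lem:NAK}(1). Replace $M$ by the cone and repeat. After $b-a+1$ steps the reduction is zero, and so is the complex.
\end{proof}

\subsection{Restriction and Quotient Categories}

\begin{thm}\label{thm:gluing}
Let $Z$ be attracting, with complement $U$. Then restriction induces an equivalence
\[
\Perf(\cA)/\Perf_Z(\cA)\simeq\Perf(\cA_U).
\]
The same holds for $\Perf(\cW)$, and for the abelian categories $\Coh{\cA}$, $\Good{\cW}$ and $\Qcoh(\cW)$.
\end{thm}

\begin{proof}
\emph{Full faithfulness.} Let $\mathcal Q$ be the quotient and let $M,N\in\Perf(\cA)$. The fibre of $\RHom(M,N)\to\RHom_{\mathcal Q}(M,N)$ is the filtered homotopy colimit of the complexes $\RHom(M,K)$, taken over all maps $K\to N$ with $K\in\Perf_Z(\cA)$.

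By Lemmas \ref{lem:weights}(2) and \ref{lem:NAK}(1), there are integers $a$ and $b$ such that, for \emph{every} $G\in\cG_Z(\cA)$, the complex $\RHom(G,N)$ has weights $\geq a$ and $\RHom(M,G)$ has weights $\geq b$. Theorem \ref{thm:window} gives a functorial triangle $K^{<a}\to K\to K^{\geq a}$, whose ends are built from the twists $\cG_Z(\cA)\tw{k}$ with $k<a$ and $k\geq a$ respectively. Since $\RHom(K^{<a},N)_0=0$, the objects with $K=K^{\geq a}$ are cofinal. For these, $\RHom(M,K)$ has weights $\geq a+b$. So the fibre above has weights bounded below.

The fibre of $\RHom(M,N)\to\RHom(M|_U,N|_U)$ is $\RG_Z(X,\sHom(M,N))$. By the same two lemmas, its weights are also bounded below. Hence the same is true of the cone $H$ of
\[
\RHom_{\mathcal Q}(M,N)\longrightarrow\RHom(M|_U,N|_U).
\]
Reduction and $\kappa_*$ preserve supports, so their adjunction descends to the quotient categories. Modulo $\h$, the displayed map is therefore the one induced by the equivalence $\Pgr(X)/\Pgr_Z(X)\simeq\Pgr(U)$ on $\ol M$ and $\ol N$. So $\h$ acts invertibly on $H$. As its weights are bounded below, $H=0$.

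\emph{Essential surjectivity.} The essential image is now known to be a triangulated subcategory. Let $M\in\Perf(\cA_U)$.

Suppose first that $Z=C$ is a closed cell. Extend $\ol M$ to $F\in\Pgr(X)$. By Lemma \ref{lem:grade}(2) we may assume that $\wt(F)\subseteq(-\eta,0]$. Then $\RG_C(X,F^\vee\otimes F)$ has weights $\geq0$, and $M$ extends by Proposition \ref{prop:lift}.

Suppose next that $Z$ is contained in one cell $C$. It suffices to extend $M$ over a neighbourhood of $Z$, so we may assume that $C$ is closed. By the first case, $M|_{X\smallsetminus C}$ extends to some $N\in\Perf(\cA)$. The set $C\smallsetminus Z$ is attracting in $U$. By full faithfulness, $M$ and $N|_U$ are isomorphic modulo $\Perf_{C\smallsetminus Z}(\cA_U)$, so it remains to extend the objects of this subcategory. By Theorem \ref{thm:window}, they are built from twists of the lifts of the objects $\Psi(E)$ with $E\in\Perf(Y\smallsetminus Z)$. These extend, because $E$ extends to $Y$ and lifts of window objects are unique.

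In general, extend successively across $Z\cap C_1$, $Z\cap C_2$, and so on. This is possible because $Z\cap C_i$ is attracting in $X\smallsetminus Z_{\geq i+1}$.

\emph{The other categories.} Both $\Perf(\cW)/\Perf_Z(\cW)$ and $\Perf(\cW_U)$ are obtained from $\Perf(\cA)$ by inverting $\h$ and killing $\Perf_Z(\cA)$, so they agree.

For $\Coh{\cA}$ and $\Good{\cW}$, note that restriction is t-exact. A module on $U$ extends to a complex on $X$, and hence to the $H^0$ of that complex. A morphism $M|_U\to N|_U$ is represented by a diagram $M\leftarrow K\to N$ whose first arrow is invertible on $U$, and we may replace $K$ by $H^0(K)$. A morphism that vanishes on $U$ has image supported on $Z$. This proves the abelian statements, and the one for $\Qcoh(\cW)$ follows on passing to ind-categories.
\end{proof}

\begin{remark}
The hypothesis on $Z$ cannot be omitted. Take the Weyl algebra on $X=\mathbb A^2$, with both coordinates of weight one, and $Z=\{0\}$. No nonzero good module is supported on $Z$. However, $H^1(U,\cA)$ is torsion-free with reduction $H^1(U,\cO)\neq0$. So $\cW_U$ has nontrivial self-extensions, while $\cW$ has none.
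\end{remark}

\subsection{A Filtered dg Algebra}
We say that an object \emph{generates} a dg category if no proper thick subcategory contains it.

\begin{thm}\label{thm:PBW}
Let $Z$ be attracting. Then $\cG_Z$ has a generator $G$. The object $G$ also generates $\Perf_Z(X)$, and its lift $\widetilde G$ gives a generator of $\Perf_Z(\cW)$. There is a filtered dg algebra $\sA$ as in Theorem \ref{main:cell}(3).
\end{thm}

\begin{proof}
Each $\Perf_{Z\cap Y_i}(Y_i)$ has a generator \cite[Theorem 6.8]{Ro}. Let $G$ be the sum of their images in $\cG_Z$. The twists of $G$ generate $\Pgr_Z(X)$. This category contains $\cO_Z\otimes L^k$ for all $k$, where $L$ is an ample equivariant line bundle, so $G$ generates $\Perf_Z(X)$. By Theorem \ref{thm:window}, the twists of $\widetilde G$ generate $\Perf_Z(\cA)$. They become isomorphic when $\h$ is inverted, so $\widetilde G[\h^{-1}]$ generates $\Perf_Z(\cW)$.

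The graded dg $\C[\h]$-algebra $\RHom(\widetilde G,\widetilde G)^{\op}$ is acyclic in negative weights. Choose a model $\mathsf R$ of it that is flat over $\C[\h]$ and zero in negative weights. Put $\sA=\mathsf R/(\h-1)$, and let $F_k\sA$ be the image of $\mathsf R_k$. By \eqref{eq:invert}, $\sA$ is the opposite endomorphism algebra of $\widetilde G[\h^{-1}]$. Moreover $\gr\sA=\mathsf R/\h\simeq\RHom(G,G)^{\op}$ and $F_0\sA\simeq\RHom(G,G)_0^{\op}$. The three equivalences follow.
\end{proof}

This completes the proof of Theorem \ref{main:cell}. We finish with the comparison mentioned in Section \ref{sec:conventions}.

\begin{prop}\label{prop:Db}
If $X$ is elliptic and projective over an affine variety, then $D^b(\Good{\cW})\to\Perf(\cW)$ is an equivalence.
\end{prop}

\begin{proof}
Let $L$ be ample and equivariant. Since $\RG(X,\cO_X)$ has weights $\geq0$, each $L^{-k}$ has a lift $\mathcal L_k$. Let $M$ be a torsion-free coherent $\cA$-module. For $k\gg0$, the sheaf $L^k\otimes\ol M$ is globally generated and has no higher cohomology. By completeness, $\RHom(\mathcal L_k,M)$ then lies in degree zero and surjects onto $H^0(X,L^k\otimes\ol M)$. So $M$ is a quotient of a finite sum of twists of $\mathcal L_k$. Applying this to lattices in two good modules, we see that every class of positive degree between them is killed by an epimorphism. The result follows from \cite[Proposition 3.1.16]{BBD}.
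\end{proof}

\section{Quantum Coisotropic Reduction}\label{sec:QCR}

Let $Y'$ and $Z=\rho^{-1}(Y')$ satisfy the hypotheses of Theorem \ref{main:kashiwara}. We may assume that the cell $C\supseteq Z$ is closed. The sheaf $\cO_Z=\Psi(\cO_{Y'})$ lies in $\cG_Z$. Its lift $\cP$ is a torsion-free coherent $\cA$-module, because its reduction lies in degree zero. Define sheaves of algebras on $Y'$ by
\[
\cB=\rho_*\mathcal{E}nd_{\cA}(\cP)^{\op},\qquad \cD_S=\cB/(\h-1),
\]
where the functors are not derived. Let $S$ be the relative spectrum over $Y'$ of the algebra of functions on $Z$ that Poisson commute with the ideal of $Z$. This ideal is involutive, as we check below.

\begin{thm}\label{thm:kashiwara}\mbox{}
\begin{enumerate}
\item The maps $Z\to S$ and $S\to Y'$ are affine bundles, and $\gr\cD_S=\cO_S$.
\item The functor $\mathbb H=\rho_*\sHom_{\cW}(\cP[\h^{-1}],-)_0$ is a t-exact equivalence from $\Perf_Z(\cW)$ to $D^b_{\mathrm{coh}}(\cD_S)$. In particular $\Good{\cW}_Z\simeq\Coh{\cD_S}$.
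\end{enumerate}
\end{thm}

The algebra $\cB$ microlocalizes to a quantization of $S$, with associated $\cW$-algebra $\cW_S$. The case $Z=X=S$ of the theorem identifies $D^b_{\mathrm{coh}}(\cD_S)$ with $\Perf(\cW_S)$.

\subsection{The Local Computation}
Fix $y\in Y'$ and an affine open neighbourhood $V$ of $y$. Functions of negative weight vanish on $\rho^{-1}(V\cap Y)$, which is dense in $V\cap C$. So all points of $V\cap C$ have limits in $V$, and $Z\cap V$ is attracting in $V$. We replace $X$ by $V$, which we may shrink by inverting functions of weight zero. Put $A=\cA(V)$, $P=\cP(V)$, $B=\End_A(P)^{\op}$ and $f=\h^l$.

After shrinking, the ideal of $Z$ is generated by a regular sequence $w_1,\dots,w_c$ of homogeneous functions of weights $\leq0$. The derivations $\{w_a,-\}$ have negative weight. They therefore preserve this ideal, and they act $\C[Y']$-linearly on $\C[Z]$.

Let $\mathfrak m\subset\C[Z]$ be the ideal of elements of positive weight. The bracket pairs the $dw_a$ only with covectors of positive weight. So the hypothesis on the Poisson tensor says that
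\[
\mathfrak m/\mathfrak m^2\longrightarrow\C[Y']^c,\qquad z\longmapsto(\{w_a,z\}|_{Y'})_a,
\]
is surjective. Shrinking again, we can write $\C[Z]=\C[Y'][x_1,\dots,x_s,z_1,\dots,z_c]$, with homogeneous generators of positive weight such that
\begin{equation}\label{eq:coords}
\{w_a,z_b\}\equiv\delta_{ab},\qquad\{w_a,x_j\}\equiv0\pmod{\mathfrak m}.
\end{equation}

\begin{prop}\label{prop:local}
The algebra $\C[S]$ is a polynomial ring over $\C[Y']$, and $\C[Z]$ is the polynomial ring $\C[S][z_1,\dots,z_c]$. We have $B/\h B=\C[S]$, and $P$ is a free right $B$-module. The groups $\Ext^p_A(P,P)$ are killed by $f$ for $p>0$.
\end{prop}

\begin{proof}
The module $P$ has weights $\geq0$, and $P_0=\C[Y']$. It is generated by $1\in P_0$, and homogeneous lifts $\widetilde w_a\in A$ of the $w_a$ kill this generator. The ring $A/f$ is commutative. The Koszul complex of the $\widetilde w_a$ over this ring resolves $P/f$, because both are flat over $\C[\h]/f$ and the assertion holds modulo $\h$. Since $P$ is torsion-free and complete, this resolution lifts, one term at a time, to a free resolution of $P$ over $A$. Its differentials are the Koszul matrices in the $\widetilde w_a$ plus multiples of $f$. We take the first differential to be exactly $(\widetilde w_a)$.

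Thus $\RHom_A(P,P)=P\otimes\wedge(\xi_1,\dots,\xi_c)$. For $u\in A$ we have $\widetilde w_au\cdot1=[\widetilde w_a,u]\cdot1$. Hence the differential has the form $f\delta$, where $\delta^2=0$, and the reduction of $\delta$ is
\[
\ol\delta=\sum_a\xi_a\{w_a,-\}+\phi.
\]
Here $\phi$ is $\C[Z]$-linear, raises the degree in $\xi$ by one, and vanishes in degree zero. Give $\xi_a$ the weight of $z_a$. Then $\delta$ preserves weights.

Filter $\C[Z]\otimes\wedge(\xi)$ by the powers of the ideal $(\mathfrak m,\xi)$. This filtration is finite in each weight, and $\phi$ strictly raises it. By \eqref{eq:coords}, $\ol\delta$ preserves it and induces $\sum_a\xi_a\partial/\partial z_a$ on the associated graded. By the Poincar\'e lemma, $\ol\delta$ has cohomology only in degree zero. There its kernel is $\C[S]$, with associated graded $\C[Y'][x]$. Lifting the $x_j$ to $\C[S]$ proves the first sentence.

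The complex $(P\otimes\wedge(\xi),\delta)$ is torsion-free, and its weights are bounded below. So it too has cohomology only in degree zero, and this cohomology $B$ has reduction $\C[S]$. For $p>0$ it follows that $\Ext^p_A(P,P)=\ker\delta/f\ker\delta$. Finally, lifts of the monomials in $z$ define a map from a free right $B$-module to $P$. It is an isomorphism modulo $\h$ between torsion-free modules with weights bounded below, so it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kashiwara}}
Part (1) follows from Proposition \ref{prop:local}. For (2), we first stay on $V$. Since $Y$ is now affine, $\cO_{Y'}$ generates $\Perf_{Y'}(Y)$. By Theorems \ref{thm:classical} and \ref{thm:window}, $P[\h^{-1}]$ generates $\Perf_Z(\cW)$. By Proposition \ref{prop:local}, its opposite derived endomorphism algebra is $D=B/(\h-1)$, in degree zero. Hence
\[
P[\h^{-1}]\otimes_D-:\Perf(D)\longrightarrow\Perf_Z(\cW)
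\]
is an equivalence. As $\gr D=\C[S]$ is regular, $D$ is Noetherian of finite global dimension. So the source is the bounded derived category of finitely generated $D$-modules. The functor is t-exact because $P$ is free over $B$, and its inverse is then t-exact too.

Globally, $\mathbb H$ has the left adjoint $\mathbb H^\perp=\cP[\h^{-1}]\otimes_{\rho^{-1}\cD_S}\rho^{-1}(-)$. Proposition \ref{prop:local} holds on a basis of open subsets of $Y'$, so $\mathbb H(\cP[\h^{-1}])=\cD_S$. Over each $V$ these two objects are generators. Hence $\mathbb H$ and $\mathbb H^\perp$ restrict over $V$ to the t-exact equivalences above, and their unit and counit are isomorphisms. It remains to see that $\mathbb H^\perp(N)$ has a global lattice when $N$ is a coherent $\cD_S$-module. A good filtration of $N$ provides one, namely $\cP\otimes_{\rho^{-1}\cB}\rho^{-1}\operatorname{Rees}(N)$. \qed

\begin{remark}
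Some hypothesis on the bracket is needed. For the commutative quantization of $\operatorname{Spec}\C[w]$, with $w$ of weight $-1$ and $Z=\{0\}$, the category $\Good{\cW}_Z$ consists of finite-dimensional vector spaces with a nilpotent operator. It has no nonzero projective object.
\end{remark}

\section{Kernels and Invariants}\label{sec:apps}

\subsection{$K$-Theory and Periodic Cyclic Homology}\label{sec:K}

\begin{proof}[Proof of Corollary \ref{main:K}]
Apply localization and d\'evissage \cite{Q} to the $\h$-torsion modules in $\Coh{\cA}_Z$. By the theorem of the heart \cite{Ba}, a dg category with a bounded t-structure has the same connective $K$-theory as its heart. We obtain a fibre sequence
\[
K(\Pgr_Z(X))\xrightarrow{\ \kappa_*\ }K(\Perf_Z(\cA))\longrightarrow K(\Good{\cW}_Z),
\]
whose second map is surjective on $K_0$. By Theorems \ref{thm:classical} and \ref{thm:window}, reduction identifies the homotopy groups of the second term with those of the first. Both are $K_*(\cG_Z)[q^{\pm1}]$, where $q$ acts by $\tw{1}$. By \eqref{eq:counit} and additivity, $\kappa_*$ becomes multiplication by $1-q$. This is injective, so
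\[
K_p(\Good{\cW}_Z)\cong K_p(\cG_Z)\cong\bigoplus_iG_p(Z\cap Y_i).
\]
These isomorphisms are compatible with the filtration by the $Z_{\geq i}$, which therefore splits. The cokernel of $1-q$ on $K_p(\Pgr_Z(X))$ is also $G_p(Z)$. This follows from the equivariant localization sequence for $Z\times\Gm\subset Z\times\mathbb A^1$ and homotopy invariance \cite{Th}.
\end{proof}

Recall that $HH_*(\Perf(X))$ is the Hodge cohomology of $X$, and that $HP_*(\Perf(X))$ is its de Rham cohomology, made $2$-periodic \cite{Ke,We}.

\begin{prop}\label{prop:HP}
If $Z$ is attracting, then $HP_*(\Perf_Z(\cW))\cong HP_*(\cG_Z)\cong HP_*(\Perf_Z(X))$.
\end{prop}

\begin{proof}
Let $\sA$ be as in Theorem \ref{thm:PBW}. Its Hochschild mixed complex $C(\sA)$ has an exhaustive filtration whose graded pieces are the weight components $C(\gr\sA)_k$, for $k\geq0$. The piece with $k=0$ is $C(F_0\sA)$. The homology of $C(\gr\sA)$ is $HH_*(\Perf_Z(X))$, which vanishes outside a finite interval $I$ of degrees.

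For $k>0$, the periodicity operator vanishes on the cyclic homology of $C(\gr\sA)_k$. This is the Cartan homotopy formula for the grading derivation \cite{Go,Ge}. By Connes' exact sequence, this cyclic homology is a quotient of the Hochschild homology, so it vanishes outside $I$. Cyclic homology commutes with filtered colimits. Hence the cyclic homology of both $C(\sA)/C(F_0\sA)$ and $C(\gr\sA)/C(F_0\sA)$ vanishes outside $I$. Their periodic cyclic homology is therefore zero.
\end{proof}

\subsection{Kernels}
Give $X\times X'$ the diagonal action. It has a quantization $\cA\boxtimes\cA'$, whose sections on a product $V\times V'$ of affine open sets are the completion of $\cA(V)\otimes_{\C[\h]}\cA'(V')$ in each weight.

Put $\cA^e=\cA\boxtimes\cA^{\op}$. The bimodule $\cA$ defines a coherent $\cA^e$-module $\cA_\Delta$, whose reduction is the structure sheaf of the diagonal. Let $\cA_\Delta^!$ be $\sHom_{\cA^e}(\cA_\Delta,\cA^e)$, made into a left module by exchanging the factors. We use the same notation for $\cW$. The duality $N\mapsto N^\vee=\sHom_{\cW}(N,\cW)$ identifies $\Perf(\cW)^{\op}$ with $\Perf(\cW^{\op})$.

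\begin{thm}\label{thm:kernels}
Let $X$ and $X'$ be elliptic.
\begin{enumerate}
\item $\Perf(\cW)\otimes\Perf(\cW')\to\Perf(\cW\boxtimes\cW')$ is a Morita equivalence.
\item $\Perf(\cW^e)$ is equivalent to the category of perfect $\Perf(\cW)$-bimodules. The object $\cW_\Delta$ corresponds to the diagonal bimodule, and $\cW_\Delta^!$ to its dual. In particular $\Perf(\cW)$ is smooth.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $M,N\in\Perf(\cA)$ and $M',N'\in\Perf(\cA')$, consider
\[
\RHom(M,N)\otimes_{\C[\h]}\RHom(M',N')\longrightarrow\RHom(M\boxtimes M',N\boxtimes N').
\]
Modulo $\h$, this is the K\"unneth isomorphism for coherent sheaves. By ellipticity, the weights of both sides are bounded below. So the map is an isomorphism, and inverting $\h$ gives full faithfulness.

Let $G$ and $G'$ generate $\cG_X$ and $\cG_{X'}$. The numbers $\eta$ add under products, so $G\boxtimes G'$ lies in $\cG_{X\times X'}$. It generates $\Perf(X\times X')$, by Theorem \ref{thm:PBW} and \cite[Lemma 3.4.1]{BV}. Thus an equivariant quasi-coherent complex orthogonal to all its twists is zero, and these twists generate $\Pgr(X\times X')$. Projecting to one factor of Theorem \ref{thm:classical}(3) shows that $G\boxtimes G'$ generates $\cG_{X\times X'}$. By Theorem \ref{thm:window}, its lift $\widetilde G\boxtimes\widetilde G'$ gives a generator of $\Perf(\cW\boxtimes\cW')$.

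(2) By (1), sending $K$ to the bimodule $(M,N)\mapsto\RHom(M\boxtimes N^\vee,K)_0$ is an equivalence onto the perfect bimodules. We have natural isomorphisms
\[
\RHom(M\boxtimes N^\vee,\cW_\Delta)\cong\RG(X,M^\vee\otimes_{\cW}N)\cong\RHom(M,N),
\]
so $\cW_\Delta$ gives the diagonal. The dual bimodule takes $(M,N)$ to $\RHom(\cW_\Delta,N\boxtimes M^\vee)_0$. Dualizing over $\cW^e$ and exchanging the factors turns this into $\RHom(M\boxtimes N^\vee,\cW^!_\Delta)_0$.
\end{proof}

\subsection{Hochschild Homology and Cohomology}
Put $f=\h^l$ and $\Lambda=\C[\h]/f$. For a torsion-free complex $K$ of graded sheaves of $\C[\h]$-modules, the d\'ecalage is given by
\[
(\Dec K)^q=\{x\in f^qK^q\mid dx\in f^{q+1}K^{q+1}\}.
\]
We use the following properties from \cite[\S6]{BMS}. The construction defines a lax monoidal functor on the derived category. Multiplication by $f^q$ identifies the quotient of the cohomology sheaf $\mathcal H^q(K)$ by its $f$-torsion with $\mathcal H^q(\Dec K)$. Finally, $(\Dec K)/f$ maps quasi-isomorphically, and compatibly with products, to the \emph{Bockstein complex} of $K$. This complex has terms $\mathcal H^q(f^qK/f^{q+1}K)$, and its differential $\beta$ is the connecting map.

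\begin{lemma}\label{lem:dec}
Let $K$ be complete, with bounded cohomology in degrees $\geq0$ and with $\mathcal H^0(K)$ torsion-free. Suppose that its Bockstein complex is termwise flat over $\Lambda$ and reduces modulo $\h$ to the de Rham complex $\Omega_X^\bullet\tw{s}$. Then
\[
\big(\RG(X,K)[\h^{-1}]\big)_s\cong\RG(X,\Omega_X^\bullet),
\]
and the section $1$ of $\Omega^0_X$ lifts to $H^0(X,K)_s$.
\end{lemma}

\begin{proof}
Represent $K$ by a torsion-free complex in degrees $\geq0$, so that $\Dec K\subseteq K$. The quotient has bounded cohomology, killed by a power of $f$. So $\Dec K$ is complete, and it agrees with $K$ once $\h$ is inverted.

The complete complex $H=\RG(X,\Dec K)$ has reduction $\RG(X,\Omega^\bullet_X)\tw{s}$. By Cartan's formula, this reduction is concentrated in weight $s$. By Lemma \ref{lem:NAK}(1), the map $H_s\to(H/\h)_s$ is an isomorphism. So is $\h:H_k\to H_{k+1}$ for every $k\geq s$, and hence so is $H_s\to H[\h^{-1}]_s$. Both assertions follow.
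\end{proof}

\begin{thm}\label{thm:HH}
Let $X$ be elliptic and symplectic, of dimension $2n$, and let $S_i$ be the reduction of $C_i$.
\begin{enumerate}
\item $HH^*(\Perf(\cW))\cong H^*(X,\C)$ as graded algebras.
\item $\Perf(\cW)$ is Calabi--Yau of dimension $2n$, and $HH_p(\Perf(\cW))\cong H^{2n-p}(X,\C)$.
\item $HC_*(\Perf(\cW))\cong HH_*(\Perf(\cW))\otimes\C[\epsilon]$.
\item All connecting maps in Hochschild homology for the cell filtration vanish. Thus $HH_*(\Perf(\cW))\cong\bigoplus_iHH_*(\Perf(\cW_{S_i}))$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the complexes of sheaves on $X$
\[
K=\sHom_{\cA^e}(\cA_\Delta,\cA_\Delta),\qquad
K'=\sHom_{\cA^e}(\cA_\Delta^![2n],\cA_\Delta)=\cA_\Delta\otimes_{\cA^e}\cA_\Delta[-2n].
\]
Locally, the Koszul resolution of the diagonal lifts to a free resolution of $\cA_\Delta$ of length $2n$. So both complexes are complete, lie in degrees $[0,2n]$, and have torsion-free $\mathcal H^0$. On an affine open set with $A=\cA(V)$, the complexes $K/f^m$ and $K'[2n]/f^m$ are the Hochschild cochains and chains of $A/f^m$ over $\C[\h]/f^m$. The algebra $A/f$ is commutative and smooth over $\Lambda$, and $f^{-1}[-,-]$ induces a nondegenerate $\Lambda$-linear Poisson bracket on it.

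(1) By the Hochschild--Kostant--Rosenberg theorem, the Bockstein complex of $K$ is the algebra of polyvector fields of $\cA/f$ over $\Lambda$. Its differential is a derivation of square zero. It sends a function to its Hamiltonian vector field, up to sign. By nondegeneracy, the map
\[
a_0\,da_1\cdots da_q\longmapsto a_0\,\beta(a_1)\cdots\beta(a_q)
\]
is an isomorphism of graded dg algebras from $\Omega^\bullet_{(\cA/f)/\Lambda}$ to the Bockstein complex. So Lemma \ref{lem:dec} applies with $s=0$, and the maps in its proof are multiplicative. By Theorem \ref{thm:kernels} and \eqref{eq:invert}, the complex $(\RG(X,K)[\h^{-1}])_0$ computes $HH^*(\Perf(\cW))$. This proves (1).

(2) The Bockstein complex of $K'$ has the forms of degree $2n-q$ in degree $q$. The Hochschild boundary of an antisymmetrized chain is the antisymmetrization of its Chevalley--Eilenberg boundary. Dividing by $f$ shows that $\beta$ is the Koszul--Brylinski differential, as in \cite[Theorem 3.1.1]{Br}. The symplectic star operator intertwines this differential, up to sign, with the de Rham differential \cite[Theorem 2.2.1]{Br}. It sends $1$ to $\omega^n/n!$, where $\omega$ is the symplectic form. So Lemma \ref{lem:dec} applies with $s=nl$.

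We obtain a homogeneous morphism $\cA^!_\Delta[2n]\to\cA_\Delta$ whose reduction is the map $\det T_X\to\cO_X$ given by $\omega^n/n!$. It is therefore an isomorphism. By Theorem \ref{thm:kernels}, it gives an isomorphism of bimodules $\Delta^![2n]\cong\Delta$. Hence
\[
HH_p=\Hom(\Delta^![p],\Delta)\cong HH^{2n-p}\cong H^{2n-p}(X,\C).
\]
In particular $HH_p=0$ for $p>2n$. So $HC^-_{2n}\to HH_{2n}$ is bijective, and our isomorphism lifts to a Calabi--Yau structure.

(3) By (2) and Proposition \ref{prop:HP}, the total Hochschild homology has the same finite dimension as $HP_0\oplus HP_1$. So all the higher differentials of a minimal model of the mixed complex vanish, which gives (3).

(4) By Theorems \ref{thm:gluing} and \ref{thm:kashiwara}, the subquotients of the cell filtration are the categories $\Perf(\cW_{S_i})$. Each $S_i$ is elliptic and symplectic \cite[Theorem 1.2]{BDMN}, and it is an affine bundle over $Y_i$. By (2), the Hochschild homology of the $i$th subquotient has total dimension $\dim H^*(Y_i,\C)$. By Theorem \ref{thm:classical}(2) and Proposition \ref{prop:HP}, these numbers add up to $\dim H^*(X,\C)$, which is $\dim HH_*(\Perf(\cW))$. So every connecting map in the localization sequences is zero.
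\end{proof}

\subsection{A Cell Decomposition That Does Not Split}\label{sec:nonsplit}
We prove Proposition \ref{main:nonsplit}. Let $u_0,u_1$ be homogeneous coordinates on $\mathbb P^1$, and rotate $\mathbb P^1$ so that $x=u_1/u_0$ has weight one. Let $\cD^\lambda$ be the sheaf of differential operators on $\cO(\lambda)$, for $\lambda\in\C$. Consider the subalgebra of $\cD^\lambda[\h]$ generated by the functions, by $\h$, and by $\h^2$ times the operators of order one. Grade it by rotation weight plus degree in $\h$, and let $\cA$ be its microlocalization on $T^*\mathbb P^1$.

The coordinates have weights $(1,1)$ over $x=0$ and $(-1,3)$ over $x=\infty$. So the action is elliptic, with cells $C_1=T^*\mathbb A^1$ and $C_2=T^*_\infty\mathbb P^1$. By Theorem \ref{thm:kashiwara}, $\Perf_{C_2}(\cW)\simeq\Perf(\C)$, with generator $\delta=\cP[\h^{-1}]$.

Let $E_0$ and $E_1$ be the good $\cW$-modules defined by the differential operators from $\cO(\lambda)$ and from $\cO(\lambda+1)$, respectively, to $\cO(\lambda)$. Composition with $u_a$ and with $\partial_a=\partial/\partial u_a$ gives morphisms $E_1\to E_0$ and $E_0\to E_1$. We rescale them by powers of $\h$ to have weight zero. The cone of $u_0$ is $\delta$.

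The operator $\sum u_a\partial_a$ acts on $\cO(\lambda+1)$ as $\lambda+1$, and $\sum\partial_au_a$ acts on $\cO(\lambda)$ as $\lambda+2$. Write $\ch$ for the class in $HH_0$ of the identity of an object. The trace relation and additivity give
\[
(\lambda+1)\ch(E_1)=(\lambda+2)\ch(E_0),\qquad\ch(\delta)=\ch(E_0)-\ch(E_1).
\]
Hence
\begin{equation}\label{eq:period}
(\lambda+1)\ch(\delta)=-\ch(E_0).
\end{equation}

Let $\mathsf L$ be the cofibre of the Dennis trace from nonconnective $K$-theory to Hochschild homology over $\C$. It is a localizing invariant, and $\pi_0\mathsf L(\Perf(\C))=\C/\Z$. By \eqref{eq:period}, the image of $\lambda+1\in HH_0(\Perf(\C))$ in $HH_0(\Perf(\cW))$ comes from $K_0$. So the class of $\lambda$ in $\C/\Z$ maps to zero in $\pi_0\mathsf L(\Perf(\cW))$. This class is nonzero when $\lambda\notin\Z$. \qed

\end{document}
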